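\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\cx{{\mathbb C}}
\newcommand\ints{{\mathbb Z}}
\newcommand\re{{\mathbb R}}
\newcommand\rats{{\mathbb Q}}
\newcommand\fld{{\mathbb F}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cT{{\mathcal T}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fM{{\mathfrak M}}
\newcommand\fQ{{\mathfrak Q}}
\newcommand\one{{\bf1}}
\newcommand\cart{\mathbin{\square}}
\DeclareMathOperator{\Real}{Re}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Pretty good state transfer is perfect state transfer modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a local-global principle for discrete-time quantum walks with weighted Grover coins. For arbitrary weights and any two vertices, pretty good state transfer occurs if and only if perfect state transfer occurs modulo one prime outside an exceptional set. When the weights are algebraic, such primes have positive lower density as soon as one exists, and they have density one only if the transfer is perfect. For unweighted Grover coins, the test is a pair of divisibility relations for Chebyshev polynomials, and any odd prime that divides no degree may be used. As applications, we obtain pretty good state transfer on tori, on welded trees, and on bipartite doubles of vertex-transitive graphs of odd prime power order.
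\end{abstract}

\section{Introduction}

A quantum walk has perfect state transfer if it carries one given state onto another, up to a phase. It has pretty good state transfer if it does so with arbitrarily small error. The first property is an algebraic identity, and one confirms it by exhibiting a time. The second concerns a limit, and is much harder to confirm.

For discrete-time walks with weighted Grover coins, Chan and Zhan \cite[Theorems 5.2 and 6.2]{CZ} characterized pretty good state transfer between $m$-strongly cospectral vertices. Their criterion imposes a congruence on every integer relation among the arccosines of the eigenvalues of a Hermitian adjacency matrix. Zhan \cite{Zhan} removed the assumption on the vertices, and Xu and Zhan \cite{XZ} extended the criterion to subspaces. Bhakta and Bhattacharjya \cite{BB} gave a version for Grover coins and used it to classify the hypercubes, the prisms $K_m\cart K_2$ and the unitary Cayley graphs. To apply any of these criteria, one must control all relations among a set of angles. This is feasible when the squared eigenvalues are rational \cite{CRS}, but it is difficult even for the square lattice with periodic boundary.

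In this paper, we replace both strong cospectrality and the condition on the angles by a single congruence. Theorem \ref{thm:XW} shows that pretty good state transfer is equivalent to perfect state transfer modulo a prime, with no assumption on the weights or the vertices. It also shows that the density of these primes separates perfect transfer from pretty good transfer. For Grover coins, Theorem \ref{thm:grover} removes the exceptional primes, apart from $2$ and the divisors of the degrees. Since a $p$-group of symmetries has no effect on the eigenvalues modulo $p$, the criterion applies to many graphs whose angle relations are unknown. For example, the Grover walk on $C_{2p^k}\cart C_{2p^l}$ has pretty good state transfer for every odd prime $p$ and all $k,l\ge1$.

The number theory we need, collected in Section \ref{sec:res}, is classical in substance. It follows the work of Chevalley \cite{Chev}, Mills \cite{Mills} and Schinzel \cite{Schinzel} on power residues, and is close to Perucca's results on the orders of reductions of algebraic numbers \cite{Perucca}.

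\section{A discrete-time quantum walk and its reductions}\label{sec:walk}

We use the model of \cite{CZ}. Let $X$ be a connected graph with at least one edge. Let $W=(w_{ab})$ be a complex matrix with $w_{ab}\neq0$ exactly when $a$ is adjacent to $b$, and with $\sum_b|w_{ab}|^2=1$ for each $a$. The walk acts on complex functions on the arcs of $X$. Let $R$ reverse the arcs, and let $N$ be the vertex-arc matrix whose column $(a,b)$ is $w_{ab}e_a$. The coin and the transition matrix of the walk with respect to $(X,W)$ are
\[C=2N^*N-I,\qquad U=RC.\]
The state at the vertex $a$ is $N^*e_a$. Since $NN^*=I$ and $R^2=C^2=I$, we have
\begin{equation}\label{eq:rev}
CU=U^{-1}C,\qquad CN^*e_a=N^*e_a.
\end{equation}
The choice $w_{ab}=\deg(a)^{-1/2}$ gives the \textsl{Grover walk}.

Now let $U$ be any unitary matrix, and let $x$ and $y$ be nonzero vectors. There is \textsl{perfect state transfer} from $x$ to $y$ if $U^tx$ is a multiple of $y$ for some $t\in\ints$. There is \textsl{pretty good state transfer} if a multiple of $y$ lies in the closure of $\{U^tx:t\in\ints\}$. For unit vectors these are the usual definitions.

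Let $\cA$ be a finitely generated subring of $\cx$ that contains the entries of $U$, $x$ and $y$. For each maximal ideal $\fm$ of $\cA$, the field $\cA/\fm$ is finite. We say there is \textsl{perfect state transfer modulo $\fm$} if
\[U^tx\equiv\gamma y\not\equiv0\pmod{\fm}\]
for some $t\ge0$ and $\gamma\in\cA$. For the Grover walk, $U$ is rational and we may scale the vertex states to be $01$-vectors, so this is a congruence modulo an ordinary prime.

If $\cA$ consists of algebraic numbers, then its maximal ideals correspond, with finitely many exceptions, to the primes of a number field. Densities of sets of such ideals are taken with respect to the norm $|\cA/\fm|$.

\section{Pretty good state transfer and characters}

Let $U=\sum_z zF_z$ be the spectral decomposition of a unitary matrix. Given nonzero vectors $x$ and $y$, put
\[\Theta=\{z:F_zx\ne0\},\qquad \Gamma=\langle z/w: z,w\in\Theta\rangle.\]
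We call $x$ and $y$ \textsl{parallel} if $F_zy=0$ for $z\notin\Theta$, and $F_zy=\mu_zF_zx$ with $\mu_z\ne0$ for $z\in\Theta$. A \textsl{character} of a group is a homomorphism to the unit circle.

\begin{theorem}[Kronecker]
Let $u_1,\dots,u_k$ be unimodular. The closure of $\{(u_1^t,\dots,u_k^t):t\in\ints\}$ consists of the points $(\chi(u_1),\dots,\chi(u_k))$, where $\chi$ runs over the characters of $\langle u_1,\dots,u_k\rangle$.
\end{theorem}

The next lemma restates the criterion of \cite{CZ} in the form we need.

\begin{lemma}\label{lem:char}
Pretty good state transfer occurs from $x$ to $y$ if and only if $x$ and $y$ are parallel and there is a character $\chi$ of $\Gamma$ with
\[\chi(z/w)=\mu_z/\mu_w,\qquad z,w\in\Theta.\]
In this case, the transfer is perfect if and only if $\chi$ is the map $g\mapsto g^t$ for some $t\in\ints$.
\end{lemma}
\begin{proof}
Fix $w\in\Theta$. The unit circle is compact, so pretty good state transfer occurs if and only if a multiple of $y$ lies in the closure of the set of vectors
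\[w^{-t}U^tx=\sum_{z\in\Theta}(z/w)^tF_zx.\]
By Kronecker's theorem, this closure consists of the vectors $\sum_z\chi(z/w)F_zx$. Both claims follow by comparing components.
\end{proof}

We call $\chi$ the \textsl{transfer character}. Our results apply to two kinds of pairs. The pair $(x,y)$ is \textsl{cyclotomic} if $x$ and $y$ are parallel and, for some $m$, all ratios $\mu_z/\mu_w$ are $m$-th roots of unity. This includes the $m$-strongly cospectral states of \cite{CZ}. The pair is \textsl{reversible} if some matrix $C$ satisfies
\[CU=U^{-1}C,\qquad Cx=x,\qquad Cy=y.\]
For a reversible pair we set $m=2$.

\begin{lemma}\label{lem:rev}
If $(x,y)$ is reversible and $x$ and $y$ are parallel, then $\Theta$ is closed under inversion and $\mu_{1/z}=\mu_z$. If the transfer character exists, then its values are $\pm1$.
\end{lemma}
\begin{proof}
The matrix $C$ maps the $z$-eigenspace of $U$ into the $z^{-1}$-eigenspace. Hence $CF_zx=F_{1/z}x$ and $CF_zy=F_{1/z}y$, which gives the first claim. For the second, $z^2=z/z^{-1}$ lies in $\Gamma$ and $\chi(z^2)=\mu_z/\mu_{1/z}=1$. Therefore $\chi(z/w)^2=\chi(z^2)/\chi(w^2)=1$.
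\end{proof}

\section{Characters of finite order modulo primes}\label{sec:res}

In this section, we show that a character of finite order becomes a power map modulo a suitable prime. We use two standard facts about a finitely generated subring of $\cx$. Its integral closure in a finite extension of its fraction field is finitely generated, and its group of units is finitely generated; see \cite[Ch.~2]{Lang}. We also need the following form of Chebotarev's theorem.

\begin{theorem}[{\cite{Serre}; see also \cite[Section 2]{JR}}]\label{thm:cheb}
Let $\cB$ be an integrally closed, finitely generated subring of $\cx$ with fraction field $L$. Let $L'/L$ be a finite Galois extension, and let $\cB'$ be the integral closure of $\cB$ in $L'$. For each $\sigma\in\mathrm{Gal}(L'/L)$, there is a maximal ideal $\fQ$ of $\cB'$ such that
\[\sigma(\beta)\equiv\beta^q\pmod{\fQ}\quad\text{for all }\beta\in\cB',\qquad\text{where } q=|\cB/(\fQ\cap\cB)|.\]
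If $L$ is a number field, then the prime numbers that occur as $q$ have positive lower density.
\end{theorem}

Let $\zeta_n$ denote a primitive $n$-th root of unity. The next lemma goes back to Chevalley \cite{Chev}.

\begin{lemma}\label{lem:chev}
Let $L$ be a subfield of $\cx$ that contains $i$, and contains $\zeta_\ell$ for each prime $\ell$ dividing $n$. If $g\in L^\times$ is an $n$-th power in $L(\zeta_n)$, then it is an $n$-th power in $L$.
\end{lemma}
\begin{proof}
Let $\ell^k$ be a prime power exactly dividing $n$, and put $\zeta=\zeta_{\ell^k}$. It suffices to show that $g$ is an $\ell^k$-th power in $L$. The degree of $L(\zeta_n)$ over $L(\zeta)$ is prime to $\ell$. Taking norms, we find that $g=\beta^{\ell^k}$ for some $\beta\in L(\zeta)$.

We may assume $\zeta\notin L$. Then the Galois group of $L(\zeta)/L$ is generated by $\sigma:\zeta\mapsto\zeta^r$, where $r=1+\ell^s$ and $3\le\ell^s<\ell^k$. Its order is $e=\ell^{k-s}$. Write $\sigma(\beta)=\zeta^c\beta$. Since $\sigma^e(\beta)=\beta$,
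\[c\,\frac{r^e-1}{r-1}\equiv0\pmod{\ell^k}.\]
The fraction is exactly divisible by $\ell^{k-s}$, so $\ell^s$ divides $c$. Now $\beta\zeta^{-c/\ell^s}$ is fixed by $\sigma$, and its $\ell^k$-th power is $g$.
\end{proof}

\begin{theorem}\label{thm:res}
Let $\cB$ be a finitely generated subring of $\cx$, let $\Gamma$ be a subgroup of $\cB^\times$, and let $\chi:\Gamma\to\cB^\times$ be a homomorphism of finite order. There are a maximal ideal $\fM$ of $\cB$ and an integer $t\ge1$ such that
\[\chi(g)\equiv g^t\pmod{\fM}\quad\text{for all }g\in\Gamma.\]
If $\cB$ consists of algebraic numbers, then for a set of primes $p$ of positive lower density we can take $\cB/\fM=\fld_p$.
\end{theorem}
\begin{proof}
Let $m$ be the order of $\chi$. A subring of a finite field is a field, so we are free to enlarge $\cB$. Thus we may assume that $\cB$ contains $1/m$ and $\zeta_{4m}$, and is integrally closed in its fraction field $L$.

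The roots of unity whose order divides a power of $m$ form a divisible group, so $\chi$ extends to a homomorphism from $\cB^\times$ to this group. As $\cB^\times$ is finitely generated, the extension satisfies $\chi^n=1$ for some power $n$ of $m$.

Suppose $g\in\Gamma$ is an $n$-th power in $L(\zeta_n)$. By Lemma \ref{lem:chev}, $g=h^n$ with $h\in L$. Both $h$ and $h^{-1}$ are integral over $\cB$, so $h\in\cB^\times$ and $\chi(g)=\chi(h)^n=1$. By Kummer theory, the field $L'=L(\zeta_n,\Gamma^{1/n})$ therefore has an automorphism $\sigma$ over $L(\zeta_n)$ with
\[\sigma(g^{1/n})=\chi(g)\,g^{1/n},\qquad g\in\Gamma.\]

Apply Theorem \ref{thm:cheb} to $\sigma$ and the integral closure of $\cB$ in $L(\zeta_n)$. This ring contains $\zeta_n$ and $1/n$, so $n$ divides $q-1$. Since $g^{1/n}$ is a unit,
\[\chi(g)\equiv(g^{1/n})^{q-1}=g^{(q-1)/n}\pmod{\fQ}.\]
Take $\fM=\fQ\cap\cB$ and $t=(q-1)/n$. If $q$ is prime, then $\cB/\fM=\fld_q$, which proves the last claim.
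\end{proof}

\section{State transfer modulo primes in a generic walk}

Let $(x,y)$ be a cyclotomic or reversible pair for a unitary matrix $U$, and let $\cA$ be as in Section \ref{sec:walk}. We first specify the primes to be avoided. Let $\mathcal S$ be the set of nonzero numbers among the following:
\begin{enumerate}[(i)]
\item the integer $m$ and the eigenvalues of $U$;
\item the entries of $F_z$, $F_zx$ and $F_zy$, for all $z$;
\item the $2\times2$ minors of the matrices with columns $F_zx$ and $F_zy$;
\item the differences $\mu_z^2-\mu_w^2$, if $x$ and $y$ are parallel.
\end{enumerate}
This set is finite, and its elements are algebraic over the fraction field of $\cA$. Choose a nonzero $\Delta\in\cA$ such that they and their inverses are integral over $\cA[1/\Delta]$, and put
\[\cB=\cA[1/\Delta][s,s^{-1}:s\in\mathcal S].\]
Every maximal ideal of $\cA$ that does not contain $\Delta$ lies under a maximal ideal of $\cB$.

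\begin{lemma}\label{lem:local}
Let $\fM$ be a maximal ideal of $\cB$, and let $\fm=\fM\cap\cA$. Perfect state transfer occurs modulo $\fm$ if and only if the transfer character $\chi$ exists and, for some $t\ge0$, satisfies $\chi(g)\equiv g^t\pmod{\fM}$ for all $g\in\Gamma$.
\end{lemma}
\begin{proof}
All congruences are modulo $\fM$. Suppose $U^tx\equiv\gamma y\not\equiv0$. Multiplying by $F_z$ gives
\[z^tF_zx\equiv\gamma F_zy.\]
No element of $\mathcal S$ lies in $\fM$. Hence $F_zx=0$ if and only if $F_zy=0$, and all the minors in (iii) are zero. So $x$ and $y$ are parallel. Each $\mu_z$ is a ratio of two elements of $\mathcal S$, and
\begin{equation}\label{eq:zt}
z^t\equiv\gamma\mu_z,\qquad z\in\Theta.
\end{equation}
In the reversible case, multiply the congruences \eqref{eq:zt} for $z$ and $1/z$. By Lemma \ref{lem:rev} we get $\gamma^2\mu_z^2\equiv1$. Thus $\mu_z^2\equiv\mu_w^2$, and (iv) forces $\mu_z^2=\mu_w^2$.

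In both cases, then, the ratios $\mu_z/\mu_w$ generate a group $\Omega$ of $m$-th roots of unity. Since $m\notin\fM$, reduction is injective on $\Omega$. By \eqref{eq:zt}, for each $g\in\Gamma$ there is a unique $\chi(g)\in\Omega$ congruent to $g^t$. This defines a character with $\chi(z/w)=\mu_z/\mu_w$.

Conversely, suppose $\chi(g)\equiv g^t$, and fix $w\in\Theta$. Then \eqref{eq:zt} holds with $\gamma=w^t/\mu_w$, so $U^tx\equiv\gamma y$. Also $y\not\equiv0$, because $F_wy\not\equiv0$. As $U^tx$ and $y$ have entries in $\cA$, the residue of $\gamma$ lies in $\cA/\fm$.
\end{proof}

\begin{theorem}\label{thm:generic}
Let $(x,y)$ be cyclotomic or reversible. The following are equivalent.
\begin{enumerate}[(i)]
\item Pretty good state transfer occurs from $x$ to $y$.
\item Perfect state transfer occurs modulo some maximal ideal that does not contain $\Delta$.
\item For every nonzero $f\in\cA$, perfect state transfer occurs modulo some maximal ideal that does not contain $f$.
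\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i) by Lemmas \ref{lem:local} and \ref{lem:char}. Suppose (i) holds. The transfer character has order dividing $m$, by hypothesis or by Lemma \ref{lem:rev}. Apply Theorem \ref{thm:res} to it and the ring $\cB[1/f]$. Then Lemma \ref{lem:local} gives (iii).
\end{proof}

Over a number field we can also count the primes. The next result implies that perfect state transfer modulo almost all primes forces perfect state transfer; this part is in the spirit of Schinzel's theorem on exponential congruences \cite{Schinzel}.

\begin{theorem}\label{thm:density}
Let $(x,y)$ be cyclotomic or reversible, and suppose $\cA$ consists of algebraic numbers. Let $\mathcal P$ be the set of maximal ideals modulo which perfect state transfer occurs.
\begin{enumerate}[(i)]
\item If there is no pretty good state transfer, then $\mathcal P$ is finite.
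\item If there is perfect state transfer, then the complement of $\mathcal P$ is finite.
\item In the remaining case, both $\mathcal P$ and its complement have positive lower density.
\end{enumerate}
\end{theorem}
\begin{proof}
Only finitely many maximal ideals contain $\Delta$. So (i) and (ii) follow from Lemmas \ref{lem:char} and \ref{lem:local}. In case (iii), $\mathcal P$ has positive lower density by Theorem \ref{thm:res} and Lemma \ref{lem:local}.

It remains to treat the complement in case (iii). By Lemma \ref{lem:char}, the transfer character $\chi$ is not a power map. Hence $\chi$ is nontrivial and $\Gamma$ is infinite. Let $\chi_1$ be a power of $\chi$ of prime order $\ell$. Then $\ell$ divides $m$, and $\zeta_\ell\in\cB$. If $\fM\cap\cA\in\mathcal P$, then Lemma \ref{lem:local} shows that $\chi_1$ factors through the image $\overline\Gamma$ of $\Gamma$ in the cyclic group $(\cB/\fM)^\times$. We find ideals $\fM$ for which this fails. There are two possibilities.

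Suppose $\Gamma$ has a character $\chi_2$ of order $\ell$ that is not a power of $\chi_1$. Apply Theorem \ref{thm:res} to $\chi_2$. For the resulting ideals, $\chi_2$ factors through $\overline\Gamma$. As $\overline\Gamma$ is cyclic, $\chi_1$ does not.

Suppose there is no such character. Since $\Gamma$ is infinite and finitely generated, it then has no element of order $\ell$. Apply Theorem \ref{thm:res} to the projection of $\Gamma\times\langle\zeta_\ell\rangle$ onto its second factor. For the resulting ideals, $\zeta_\ell^t\equiv\zeta_\ell$ and $g^t\equiv1$ for all $g\in\Gamma$. So $\ell$ divides neither $t$ nor $|\overline\Gamma|$, and again $\chi_1$ does not factor through $\overline\Gamma$.
\end{proof}

Theorem \ref{thm:density} is false for arbitrary pairs. Consider the multiplicatively independent numbers
\[z_1=\frac{2+i}{2-i},\qquad z_2=\frac{3+2i}{3-2i},\qquad z_3=\frac{4+i}{4-i},\]
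and let $U=\mathrm{diag}(1,z_1,z_2,z_3)$, $x=(1,1,1,1)^T$ and $y=(1,1,z_2,z_3^{-1})^T$. Pretty good state transfer occurs by Lemma \ref{lem:char}. If perfect state transfer occurs at time $t$ modulo a Gaussian prime of norm $q$, then the orders of $z_1,z_2,z_3$ divide $t,t-1,t+1$, respectively. Their product is thus at most $2(q-1)$, so one of them is at most $(2q)^{1/3}$. The numerators of the numbers $z_j^k-1$ with $1\le k\le K$ have $O(K^2)$ prime factors in all. Hence $\mathcal P$ contains $O(Q^{2/3})$ primes of norm at most $Q$, and has density zero.

\section{Quantum walks on graphs}

By \eqref{eq:rev}, any two vertex states of the walk with respect to $(X,W)$ form a reversible pair. Theorems \ref{thm:generic} and \ref{thm:density} therefore give our main result.

\begin{theorem}\label{thm:XW}
Let $a$ and $b$ be any two vertices in the walk with respect to $(X,W)$. Let $\cA$ be the ring generated by the entries of $W$ and their complex conjugates. There is a nonzero $\Delta\in\cA$ such that the following are equivalent.
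\begin{enumerate}[(i)]
\item Pretty good state transfer occurs from $N^*e_a$ to $N^*e_b$.
\item Perfect state transfer occurs modulo some maximal ideal that does not contain $\Delta$.
\item For every nonzero $f\in\cA$, perfect state transfer occurs modulo some maximal ideal that does not contain $f$.
\end{enumerate}
If the weights are algebraic, then these conditions hold if and only if the ideals modulo which perfect state transfer occurs have positive lower density. These ideals have density one if and only if perfect state transfer occurs over $\cx$.
\end{theorem}

For the rest of the paper we consider the Grover walk, where $\Delta$ can be dispensed with. Let $A$ and $D$ be the adjacency and degree matrices of $X$, and put $M=D^{-1}A$. Given distinct vertices $a$ and $b$, let $\psi^{\pm}$ be the monic polynomial of least degree with
\[\psi^\pm(M)(e_a\pm e_b)=0,\]
and let $\Lambda^\pm$ be its set of roots. Throughout, the signs $\pm$ in a statement are to be read consistently. Put $z_\lambda=e^{i\arccos\lambda}$.

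\begin{lemma}\label{lem:signs}
We have $1\in\Lambda^+$. Pretty good state transfer occurs from $a$ to $b$ if and only if the group generated by $\{z_\lambda:\lambda\in\Lambda^+\cup\Lambda^-\}$ has a character $\chi$ with $\chi(z_\lambda)=\pm1$ for $\lambda\in\Lambda^\pm$.
\end{lemma}
\begin{proof}
Let $E_\lambda$ be the eigenprojections of $D^{1/2}MD^{-1/2}$. By \cite[Theorem 3.6]{Zhan}, or \cite[Section 3]{BB}, pretty good state transfer occurs if and only if $E_\lambda e_a=\sigma_\lambda E_\lambda e_b$ with $\sigma_\lambda\in\{1,-1\}$ for each $\lambda$, and the assignment $z_\lambda\mapsto\sigma_\lambda$ on $\{\lambda:E_\lambda e_a\ne0\}$ extends to a character. Now
\[\Lambda^\pm=\{\lambda:E_\lambda D^{1/2}(e_a\pm e_b)\ne0\},\]
and $E_1$ is the projection onto the span of $D^{1/2}\one$. So $1\in\Lambda^+$, while $1\in\Lambda^-$ exactly when $\deg(a)\ne\deg(b)$. Thus both the cited condition and ours force $\deg(a)=\deg(b)$, and in that case they are the same condition.
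\end{proof}

Call a prime $p$ \textsl{admissible} if it is odd and divides no degree of $X$. By Gauss's lemma, the coefficients of $\psi^\pm$ then lie in the ring $\ints_{(p)}$ of rationals with denominator prime to $p$. Let $T_t$ be the Chebyshev polynomial, defined by $T_t(\cos\theta)=\cos t\theta$; its use in state transfer is due to Kubota and Segawa \cite{KS}. We call an admissible prime $p$ a \textsl{witness} for $(a,b)$ if, for some $t\ge1$,
\begin{equation}\label{eq:witness}
\psi^+\mid T_t-1\quad\text{and}\quad\psi^-\mid T_t+1\qquad\text{over }\fld_p.
\end{equation}

Once $p$ is chosen, we fix an embedding of $\overline\rats$ in $\overline\rats_p$, and write $\alpha\equiv\beta$ if $|\alpha-\beta|_p<1$. For admissible $p$, the eigenvalues $\lambda$ of $M$ and the numbers $z_\lambda^{\pm1}$ are integral over $\ints_{(p)}$. The elements of $\Lambda^\pm$ reduce to the roots of $\psi^\pm$ in $\overline\fld_p$.

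\begin{lemma}\label{lem:roots}
An admissible prime $p$ is a witness if and only if, for some $t\ge1$, the polynomial $T_t$ takes the value $\pm1$ at every root of $\psi^\pm$ in $\overline\fld_p$.
\end{lemma}
\begin{proof}
The condition is clearly necessary. Over $\fld_p$ we have $T_p(\xi)=\xi^p$, and so $T_{tp^k}\mp1=(T_t\mp1)^{p^k}$. If the condition holds, this polynomial is divisible by $\psi^\pm$ for large $k$.
\end{proof}

\begin{theorem}\label{thm:grover}
For distinct vertices $a$ and $b$ in the Grover walk, the following are equivalent.
\begin{enumerate}[(i)]
\item Pretty good state transfer occurs from $a$ to $b$.
\item There is a witness for $(a,b)$.
\item The witnesses for $(a,b)$ have positive lower density among the primes.
\end{enumerate}
\end{theorem}
\begin{proof}
We use the identity
\begin{equation}\label{eq:cheb}
(z_\lambda^t\mp1)^2=2z_\lambda^t\,(T_t(\lambda)\mp1).
\end{equation}
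Suppose $p$ is a witness. Then \eqref{eq:cheb} gives $z_\lambda^t\equiv\pm1$ for $\lambda\in\Lambda^\pm$. As $p$ is odd, sending $g$ to the residue of $g^t$ defines the character required by Lemma \ref{lem:signs}. So (ii) implies (i).

Suppose (i) holds. Let $\cB$ be generated by the numbers $z_\lambda^{\pm1}$, by $1/2$, and by the inverses of the degrees. Apply Theorem \ref{thm:res} to the character in Lemma \ref{lem:signs}. For a set of admissible primes $p$ of positive lower density, we obtain an integer $t$ and a homomorphism $\cB\to\fld_p$ that sends $z_\lambda^t$ to $\pm1$ for $\lambda\in\Lambda^\pm$. The polynomials $\psi^\pm$ split over $\cB$, so $p$ is a witness by \eqref{eq:cheb} and Lemma \ref{lem:roots}. Hence (i) implies (iii), which clearly implies (ii).
\end{proof}

\section{Constructions}

To prove that a graph has pretty good state transfer, it now suffices to find one witness. Two lemmas will supply these; the second is a standard fact about $p$-groups.

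\begin{lemma}\label{lem:test}
Let $p$ be admissible, and let $B$ and $P$ be square matrices of the same order over $\ints_{(p)}$. Suppose that for each $\lambda\in\Lambda^\pm$ there is a nonzero vector $v$ with $Bv=\lambda v$ and $Pv=\pm v$. If $T_t(B)-P$ is nilpotent modulo $p$ for some $t\ge1$, then $p$ is a witness.
\end{lemma}
\begin{proof}
For $\lambda\in\Lambda^\pm$, the number $T_t(\lambda)\mp1$ is an eigenvalue of $T_t(B)-P$, so it reduces to zero. Apply Lemma \ref{lem:roots}.
\end{proof}

\begin{lemma}\label{lem:nil}
Let $G$ be a $p$-group of permutation matrices. If a matrix $K$ over $\fld_p$ commutes with $G$ and annihilates every $G$-invariant vector, then $K$ is nilpotent.
\end{lemma}
\begin{proof}
For large $k$, the image of $K^k$ is a $G$-invariant subspace on which $K$ is invertible. If it were nonzero, the $p$-group $G$ would fix a nonzero vector in it, and $K$ would annihilate that vector.
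\end{proof}

\subsection{Covers and tori}

Transfer modulo $p$ lifts from the quotient of a graph by a $p$-group to the graph itself.

\begin{theorem}\label{thm:lift}
Let $p$ be admissible for $X$. Let $G$ be a $p$-group of automorphisms of $X$, and let $\tau$ be an automorphism of order two that commutes with $G$. Suppose that, for some $t\ge1$,
\[T_t(M)f=f\circ\tau\]
for every $G$-invariant function $f:V(X)\to\fld_p$. Then pretty good state transfer occurs from $a$ to $\tau(a)$ for every vertex $a$ moved by $\tau$.
\end{theorem}
\begin{proof}
Let $P$ be the permutation matrix of $\tau$, and let $b=\tau(a)$. By Lemma \ref{lem:nil}, $T_t(M)-P$ is nilpotent modulo $p$. Since $P$ commutes with $M$, the components of $e_a\pm e_b$ in the eigenspaces of $M$ satisfy $Pv=\pm v$. Apply Lemma \ref{lem:test} and Theorem \ref{thm:grover}.
\end{proof}

Bhakta and Bhattacharjya \cite{BB} proved that the hypercube $Q_d$ has pretty good state transfer between antipodal vertices if and only if
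\begin{equation}\label{eq:d}
d\text{ is odd},\quad d\equiv2\!\!\pmod4,\quad\text{or}\quad d\equiv8\!\!\pmod{16}.
\end{equation}
Using both directions of Theorem \ref{thm:grover}, we carry this over to lattices. For an odd prime $p$, a \textsl{$p$-torus} of dimension $d$ is a Cartesian product
\[C_{2p^{k_1}}\cart\cdots\cart C_{2p^{k_d}},\qquad k_1,\dots,k_d\ge1.\]

\begin{theorem}\label{thm:tori}
Consider transfer between antipodal vertices.
\begin{enumerate}[(i)]
\item For every odd prime $p$, every $p$-torus of dimension two has pretty good state transfer.
\item If $d$ satisfies \eqref{eq:d}, then for a set of primes $p$ of positive lower density, every $p$-torus of dimension $d$ has pretty good state transfer.
\item If $d$ does not satisfy \eqref{eq:d}, then no $p$-torus of dimension $d$ has pretty good state transfer.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $G$ be the $p$-group of translations by vectors with even coordinates, and let $\tau$ be the translation by $(p^{k_1},\dots,p^{k_d})$. The $G$-invariant functions are the functions on $\ints_2^d$. On these, $M$ acts as $M'=A(Q_d)/d$, and $\tau$ acts as the antipodal map of $Q_d$. For an antipodal pair of $Q_d$,
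\[\Lambda^\pm=\{1-2r/d: 0\le r\le d,\ (-1)^r=\pm1\}.\]

Suppose $p$ is a witness for $Q_d$. By \eqref{eq:witness}, we have $T_t(M')(e_a\pm e_b)=\pm(e_a\pm e_b)$ over $\fld_p$. So $T_t(M')e_a=e_b$ for every antipodal pair, and Theorem \ref{thm:lift} applies to every $p$-torus of dimension $d$. Now (ii) follows from Theorem \ref{thm:grover}. For $d=2$ every odd prime is a witness, as $T_2(1)=T_2(-1)=1$ and $T_2(0)=-1$. This proves (i).

Finally, the eigenvectors $v\mapsto(-1)^{v_1+\dots+v_r}$ show that the sets $\Lambda^\pm$ of the torus contain those of $Q_d$. Restricting the character in Lemma \ref{lem:signs} proves (iii).
\end{proof}

For example, $T_5(1/3)=241/243\equiv-1\pmod{11}$ and $T_5$ is odd. So $11$ is a witness for $Q_3$, and $C_{22}\cart C_{22}\cart C_{22}$ has pretty good state transfer.

The $p$-group in Theorem \ref{thm:lift} cannot be replaced by a group of odd order. In $C_{42}\cart C_{42}$, the identity
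\[\cos\frac{2\pi}{7}+\cos\frac{4\pi}{7}=\cos\frac{2\pi}{3}+\cos\frac{\pi}{7}\]
shows that the characters $(6,12)$ and $(14,3)$ of $\ints_{42}^2$ have the same eigenvalue. They take opposite signs at $(21,21)$, so $\Lambda^+$ meets $\Lambda^-$ and there is no transfer between antipodal vertices.

\subsection{Direct products}

Let $\mathcal Z_p$ be the class of connected vertex-transitive graphs whose order is a power of the odd prime $p$ and whose valency is prime to $p$. These graphs are not bipartite. Hence $\mathcal Z_p$ is closed under direct products, and $X\times Z$ is connected for each $Z\in\mathcal Z_p$. The next theorem shows that, for rational eigenvalues, whether a given prime is a witness can be read off from walks over $\cx$.

\begin{theorem}\label{thm:prod}
Let $p$ be admissible for $X$, and let $a\neq b$. If $p$ is a witness for $(a,b)$, then $X\times Z$ has pretty good state transfer from $(a,v)$ to $(b,v)$ for every $Z\in\mathcal Z_p$ and every vertex $v$ of $Z$. The converse holds if $\Lambda^+\cup\Lambda^-\subseteq\rats$.
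\end{theorem}
\begin{proof}
We have $M_{X\times Z}=M_X\otimes M_Z$, and $Z$ is vertex-transitive. So the sets $\Lambda^\pm$ of the product consist of the numbers $\lambda\nu$, where $\lambda$ lies in the set $\Lambda^\pm$ of $X$ and $\nu$ is an eigenvalue of $M_Z$. A Sylow $p$-subgroup of $\mathrm{Aut}(Z)$ is transitive, so $M_Z-I$ is nilpotent modulo $p$ by Lemma \ref{lem:nil}. Hence $\lambda\nu\equiv\lambda$, and a witness for $X$ is a witness for $X\times Z$ by Lemma \ref{lem:roots}.

We prove the converse in four steps. Let $\mathcal N=\{\nu\in\rats:0<\nu\le1,\ \nu\equiv1\}$.

\textsl{Step 1: any finite subset of $\mathcal N$ consists of eigenvalues of $M_Z$ for some $Z\in\mathcal Z_p$.} By taking direct products, it suffices to realize one $\nu<1$. Write $\nu=k_0/(k_0+pk_1)$, where $k_0$ and $k_1$ are positive even integers and $p\nmid k_0$. For a large power $n$ of $p$, choose disjoint inverse-closed subsets $S_0$ and $S_1$ of $\ints_n\setminus\{0\}$, of sizes $k_0$ and $k_1$, with $1\in S_1$. The Cayley graph on $\ints_p\times\ints_n$ with connection set $(\{0\}\times S_0)\cup(\ints_p\times S_1)$ lies in $\mathcal Z_p$. A nontrivial character of $\ints_p$ gives it the eigenvalue $\nu$.

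Assume now that every product $X\times Z$ has pretty good state transfer. Let $\Gamma_\infty$ be generated by the unimodular numbers $u$ with $\Real u\in\mathcal N\Lambda^+\cup\mathcal N\Lambda^-$. A relation involves only finitely many generators. So by Step 1 and Lemma \ref{lem:signs}, $\Gamma_\infty$ has a character $\chi$ with $\chi(u)=\pm1$ whenever $\Real u\in\mathcal N\Lambda^\pm$.

Choose imaginary quadratic fields $L_1$ and $L_2$, one of them $\rats(i)$, such that $p$ splits in $L_1$ and is inert in $L_2$. Let $\Omega_1=\ints_p^\times$ be the group of $p$-adic units, and let $\Omega_2$ be the group of elements of norm one in the unramified quadratic extension of $\rats_p$. Let $\cT_j$ be the group of unimodular elements of $L_j$ that lie in $\Omega_j$. If $L_j=\rats(\delta)$ with $\delta^2\in\rats$, then the unimodular elements other than $1$ are $(s+\delta)/(s-\delta)$ with $s\in\rats$. Since $\rats$ is dense in $\re\times\rats_p$, it follows that $\cT_j$ is dense in the product of the unit circle and $\Omega_j$.

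\textsl{Step 2: if $u\in\cT_j$ and $u\equiv1$, then $u\in\Gamma_\infty$ and $\chi(u)=1$.} If $\Real u>0$, this holds because $\Real u=(u+u^{-1})/2\in\mathcal N$ and $1\in\Lambda^+$. In general, density gives $w\in\cT_j$ with $w\equiv1$, $\Real w>0$ and $\Real(uw^{-2})>0$. Now write $u=w^2\cdot uw^{-2}$.

\textsl{Step 3: for each $\lambda\in\Lambda^\pm$ there is $u_\lambda\in\cT_1\cup\cT_2$ with $\Real u_\lambda\in\mathcal N\lambda$.} For $\lambda=0$, take $u_\lambda=i$. For $\lambda\ne0$, there is $w\in\Omega_1\cup\Omega_2$ with $(w+w^{-1})/(2\lambda)\equiv1$. Indeed, we can take $w=1$ if $\lambda\equiv1$ and $w=-1$ if $\lambda\equiv-1$; otherwise $\lambda^2-1$ is a $p$-adic unit, and we take $w=\lambda+\sqrt{\lambda^2-1}$. By density, we can choose $u_\lambda$ arbitrarily close to $w$ in the $p$-adic metric with $0<\Real u_\lambda/\lambda<1$.

\textsl{Step 4: $p$ is a witness.} Let $g$ lie in the group generated by the $u_\lambda$, and suppose $g\equiv1$. Write $g=g_1g_2$ with $g_j\in\cT_j$. The residues of $g_1$ and $g_2$ are inverse to each other, and their orders divide $p-1$ and $p+1$, respectively. So $g_1\equiv g_2\equiv\epsilon$ for some $\epsilon\in\{1,-1\}$, and Step 2 gives
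\[\chi(g)=\chi(\epsilon g_1)\chi(\epsilon g_2)=1.\]
Thus on this group $\chi$ factors through a subgroup of the cyclic group $\fld_{p^2}^\times$, where it is a power map. That is, for some $t\ge1$ we have $u_\lambda^t\equiv\pm1$ for $\lambda\in\Lambda^\pm$. Therefore $T_t(\lambda)\equiv T_t(\Real u_\lambda)\equiv\pm1$, and Lemma \ref{lem:roots} applies.
\end{proof}

Every odd prime is a witness for $K_2$, with $t=1$. This gives a large supply of examples.

\begin{corollary}\label{cor:double}
Let $Z$ be a connected vertex-transitive graph whose order is a power of an odd prime $p$ and whose valency is prime to $p$. Then the bipartite double $K_2\times Z$ has pretty good state transfer between the two copies of each vertex.
\end{corollary}

Free groups are residually finite $p$-groups. Hence, for each even valency, Corollary \ref{cor:double} gives regular graphs of arbitrarily large girth with pretty good state transfer.

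\subsection{Welded trees}

Our last family has pretty good state transfer over long distances, and its members need not have any symmetry. Take two complete $q$-ary trees of height $h\ge1$, and join the leaves of one to the leaves of the other by any $q$-regular bipartite graph. We call the result a \textsl{welded tree}, after the binary version used in \cite{Childs}.

\begin{theorem}\label{thm:welded}
Suppose $q\ge2$ and $q-1$ has an odd prime divisor. Then every $q$-ary welded tree has pretty good state transfer between its two roots.
\end{theorem}
\begin{proof}
Let $p$ be an odd prime dividing $q-1$. The degrees are $q$ and $q+1$, so $p$ is admissible. Put $n=2h+1$, and divide the vertices into levels $0,\dots,n$ by their distance from the root $a$. Then $M$ acts on the functions that are constant on levels by a tridiagonal matrix $B$ with zero diagonal. The first and last rows of $B$ each have a single nonzero entry $1$. Every other row has nonzero entries $1/(q+1)$ and $q/(q+1)$. The matrix $B$ commutes with the matrix $P$ that reverses the levels. Since $e_a\pm e_b$ is constant on levels and has eigenvalue $\pm1$ for $P$, the eigenvectors required in Lemma \ref{lem:test} exist.

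Modulo $p$, the matrix $B$ agrees with the random walk matrix $B_0$ of the path with $n$ edges. For $j=0,\dots,n$, the vector $(\cos(jk\pi/n))_k$ has eigenvalue $\cos(j\pi/n)$ for $B_0$ and eigenvalue $(-1)^j$ for $P$. Hence $T_n(B_0)=P$. So $T_n(B)-P$ vanishes modulo $p$, and $p$ is a witness.
\end{proof}

\section{Future work}

Theorems \ref{thm:XW} and \ref{thm:grover} settle when transfer modulo primes occurs, but they leave several questions about particular graphs and primes open.

\begin{enumerate}
\item How large can the least witness be, in terms of the number of vertices? Our proof finds witnesses through a field of large degree, while in Theorem \ref{thm:tori}(i), Corollary \ref{cor:double} and Theorem \ref{thm:welded} they are read off from the graph.

\item Which tori $C_m\cart C_n$ have pretty good state transfer? Theorem \ref{thm:tori} and the example $C_{42}\cart C_{42}$ do not amount to a classification. Likewise, Theorem \ref{thm:welded} does not cover binary welded trees.

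\item We proved the converse in Theorem \ref{thm:prod} only for rational eigenvalues. In general, several primes of the splitting field lie above $p$, and the characters they define can be multiplied together. What condition then describes the primes for which every product $X\times Z$ has pretty good state transfer?
\end{enumerate}

\end{document}
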